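\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{W^{1,\infty}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Uniform Invariant Manifolds for the Thin Film Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

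\begin{abstract}
Near the self-similar Smyth--Hill solution, the thin film equation with linear mobility on $\R^N$ is known to have Lipschitz invariant manifolds of every order, on neighborhoods that depend on the order. We show that one neighborhood and one set of constants serve all orders, although no spectral gap condition holds uniformly. Our manifolds approximate solutions at exactly the rate of the first omitted eigenvalue, and these approximations converge as the order tends to infinity. The manifolds are analytic away from the equilibria, and across the equilibria they have a H\"older regularity that cannot be improved in general. Two distinct solutions always approach each other at the exact rate of an eigenvalue. In particular, a droplet is determined by the large-time behavior of its contact line.
\end{abstract}

\section{Introduction}

The subject of this paper is the thin film equation with linear mobility,
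\begin{equation}\label{TFE}
\partial_\tau u+\nabla\cdot(u\nabla\Delta u)=0\qquad\text{in }\R^N,
\end{equation}
for a nonnegative, compactly supported film height $u$ with zero contact angle. Its source-type solutions go back to Smyth and Hill \cite{SH}. They are given by
\[
u_*(\tau,y)=\frac{\tau^{-N/(N+4)}}{8(N+2)(N+4)}\Big(\sigma_M-\tau^{-2/(N+4)}|y|^2\Big)_+^2,
\]
where $\sigma_M$ is fixed by the mass. Convergence towards $u_*$ was proved by Carrillo and Toscani \cite{CT} for $N=1$ and by Matthes, McCann and Savar\'e \cite{MMS} in all dimensions; see \cite{Bu} for a recent refinement. The linearized operator was diagonalized in \cite{BW,MS}. Its eigenvalues form a sequence $0=\mu_0<\mu_1<\dots$. Classical solutions near $u_*$ were constructed by Gnann \cite{Gn} for $N=1$ and by Seis \cite{Se} for all $N$. A related model with gravity is treated in \cite{GI}.

The closest earlier work is that of Seis and Winkler \cite{SW}, which follows the study \cite{SePME} of the porous medium equation. They fix $K\in\N_0$ and work in a neighborhood of $u_*$ that depends on $K$. There they construct a finite-dimensional Lipschitz invariant manifold, differentiable at the origin, which approximates solutions at any prescribed exponential rate below $\mu_{K+1}$. They deduce that a solution in which the modes $\mu_0,\dots,\mu_K$ are inactive decays at the rate $\mu_{K+1}$, with a constant that again depends on $K$.

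This dependence is built into the usual construction of invariant manifolds, which rests on a spectral gap condition \cite{Ze}. The equation is quasilinear, so a perturbation of size $\eps$ acts on the $K$th mode with strength $\eps\mu_K$. The gap condition therefore asks for $\eps\ll(\mu_{K+1}-\mu_K)/\mu_K$, and this quotient tends to zero. For the linearized equation, on the other hand, the corresponding estimates hold for all $K$ with one constant, and they lead to a decomposition of every solution into modes.

We prove that the nonlinear equation shares this uniformity. The neighborhood and all constants in the two main theorems of \cite{SW} can be chosen independently of $K$, at the cost of a fixed time delay, and one may then let $K\to\infty$. We also reach the endpoint rate $\mu_{K+1}$ and improve the regularity of the manifolds. A resonance in the physical dimension $N=2$ shows that the manifolds cannot be smooth in general.

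Two arguments replace the gap condition. The first is a maximum principle in complex time. Since solutions converge exponentially, their linearization can be solved in time directions that become vertical exponentially fast. This makes the logarithm of the norm of a linearized solution convex up to a summable error, at all frequencies at once. The second argument is geometric. Solutions that share their first $K+1$ asymptotic amplitudes form a leaf. We show that the leaves have curvature at most $e^{C\mu_{K+1}}$, while the flow shrinks their diameter to $e^{-\mu_{K+1}(t-C)}$. After a fixed time the second effect wins, and a point can be selected on every leaf by nearest-point projection.

Several ingredients are classical. Lower bounds by analyticity and logarithmic convexity go back to Agmon and Nirenberg \cite{AN}. We use asymptotic expansions as a tool, in the form developed by Foias and Saut for the Navier--Stokes equations \cite{FS,FHS} and by Angenent for the porous medium equation \cite{An}. Foias and Saut also obtained exact decay rates, an injective amplitude map, and slow manifolds that are analytic outside the origin, the latter on neighborhoods depending on the order; see the survey \cite{FHS}. Super-exponential decay of a single solution is excluded for a class of nondegenerate equations in \cite{CH}, and logarithmic terms on resonant invariant manifolds are studied in \cite{KL}. We also use maximal regularity in interpolation spaces \cite{DG} and Federer's notion of reach \cite{Fe}.

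\medskip
\noindent\textbf{Organization of the paper.} Section \ref{S2} describes the consequences for droplets, and Section \ref{S3} states the main results in perturbation variables. Section \ref{S4} derives the former from the latter. Section \ref{S5} extends the flow to complex times and data. The uniform mode-by-mode asymptotics are proved in Section \ref{S6}, and the manifolds are constructed in Section \ref{S7}. Section \ref{S8} treats the resonance. The appendix contains the weighted inequalities.

\section{Higher order asymptotics for the thin film equation}\label{S2}

In the self-similar variables of \cite[Section 2]{SW}, equation \eqref{TFE} takes the confined form
\begin{equation}\label{FPE}
\partial_tv+\nabla\cdot(v\nabla\Delta v)-\gamma\nabla\cdot(xv)=0,\qquad\gamma=2N+4,
\end{equation}
and $u_*$ becomes $v_*=(V_*)_+^2$ with $V_*(x)=\frac12(1-|x|^2)$. We consider the regular solutions of \cite{Se}, whose initial data satisfy
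\begin{equation}\label{close}
\|\sqrt{v_0}-V_*\|_{\Lip(\supp v_0)}\ll1 .
\end{equation}

Let $B$ be the unit ball, $\rho(z)=\frac12(1-|z|^2)$, and let $\|\cdot\|$ be the norm of $L^2(B,\rho\,dz)$. The linearized dynamics are governed by the self-adjoint operators
\[
\cL=-\rho\Delta+2z\cdot\nabla,\qquad A=\cL^2+N\cL .
\]

\begin{theorem}[\cite{BW,MS}]\label{spec}
The space $L^2(B,\rho\,dz)$ has an orthogonal basis of eigenfunctions $p_{l,k}(|z|^2)Y_l(z)$ of $\cL$, with eigenvalues
\[
\lambda_{l,k}=2(l+2k)+k(2k+2l+N-2),\qquad l,k\in\N_0 .
\]
Here $Y_l$ is a homogeneous harmonic polynomial of degree $l$, with $l\le1$ if $N=1$, and $p_{l,k}$ is a Jacobi polynomial of degree $k$ for the interval $(0,1)$.
\end{theorem}

The distinct eigenvalues $0=\mu_0<\mu_1=\gamma<\mu_2<\dots$ of $A$ are thus integers. We write $E_j$ for the eigenspaces, $\Pi_j$ for the orthogonal projections, and $E^K=E_0\oplus\dots\oplus E_K$.

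\begin{corollary}[Exact rates]\label{C1}
Let $v_0\neq v_*$ satisfy \eqref{close} and have the same mass as $v_*$. Then there are $j\ge1$ and $\psi\in E_j\setminus\{0\}$ such that
\[
\big\|e^{\mu_jt}\big(\sqrt{v(t)}-V_*\big)-\psi\big\|_{\Lip(\supp v(t))}\to0\qquad\text{as }t\to\infty .
\]
Moreover, $\|\sqrt{v(t)}-V_*\|_{\Lip(\supp v(t))}\le Ce^{-\mu_j(t-9)}$ for all $t\ge0$, with $C=C(N)$. If $v_0$ is invariant under a subgroup of $O(N)$, then so is $\psi$.
\end{corollary}

Thus a symmetry excludes every eigenvalue that has no invariant eigenfunction. The hypotheses on decay and multiplicity in \cite[Corollary 2.5]{SW} are not needed for this.

The contact line of $v(t)$ is a radial graph $\{R(t,\omega)\omega:|\omega|=1\}$.

\begin{corollary}[The contact line determines the droplet]\label{C2}
Let $v_0\neq\tilde v_0$ both satisfy \eqref{close}. Then there is $j\ge0$ such that $e^{\mu_jt}\max_\omega|R(t,\omega)-\tilde R(t,\omega)|$ has a finite positive limit as $t\to\infty$.
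\end{corollary}

\section{New variables and main results}\label{S3}

As in \cite{Se,SW}, the free boundary is fixed by setting
\begin{equation}\label{mises}
x=(1+w(t,z))z,\qquad (1+w(t,z))^2=2\sqrt{v(t,x)}+|x|^2 .
\end{equation}
Condition \eqref{close} becomes $\|w_0\|_{\Lip}\ll1$, and \eqref{FPE} becomes the perturbation equation
\begin{equation}\label{PE}
\partial_tw+Aw=f(w)\qquad\text{in }(0,\infty)\times B .
\end{equation}
We need two properties of $f$. First, by \cite[Section 1.2]{Se} or \cite[Section 5]{SW}, $f(w)$ is a finite sum of terms
\begin{equation}\label{struct}
\rho^jF(z,\xi)\,\partial^{\beta_1}\xi_{i_1}\cdots\partial^{\beta_q}\xi_{i_q},\qquad 0\le j\le2,\quad q\ge2,\quad|\beta_1|+\dots+|\beta_q|\le j+1 .
\end{equation}
Here $\xi=(w,\nabla w)$, and $F$ is a polynomial divided by a power of $1+w+z\cdot\nabla w$. Second, \eqref{FPE} is invariant under $v\mapsto\lambda^4v(\cdot/\lambda)$, which multiplies $1+w$ by $\lambda$. Hence, for constants $c$,
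\begin{equation}\label{scal}
f(c+(1+c)u)=(1+c)f(u).
\end{equation}

Fix an arbitrary integer $n\ge N+4$. We measure perturbations in a Banach space $X$, defined in Section \ref{S5}, with $C^\infty(\overline B)\subset X\subset C^{n-N}(\overline B)$. Its norm is stronger than the norm $\|\cdot\|_W$ of \cite{SW}. We will see that
\begin{equation}\label{smooth}
\|w(t)\|_X\le C\|w_0\|_{\Lip}\qquad\text{for }t\ge1 .
\end{equation}
The semiflow of \eqref{PE} is denoted by $S^t$. \emph{Throughout, constants may depend on $N$ and $n$. They do not depend on $K$ unless this is indicated by a subscript.}

Our first result extends \cite[Theorem 3.1]{SW}.

\begin{theorem}\label{T1}
There are $\eps_0,C>0$ with the following properties. Let $w,\tilde w$ solve \eqref{PE} with $\|w_0\|_{\Lip},\|\tilde w_0\|_{\Lip}\le\eps_0$.
\begin{enumerate}
\item If $K\in\N_0$ and $e^{\mu_kt}\Pi_k(w(t)-\tilde w(t))\to0$ as $t\to\infty$ for all $k\le K$, then
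\[
\|w(t)-\tilde w(t)\|_X\le Ce^{-\mu_{K+1}(t-9)}\|w(1)-\tilde w(1)\|_X\qquad\text{for all }t\ge1 .
\]
\item If $w_0\ne\tilde w_0$, there are $j\ge0$ and $\psi\in E_j\setminus\{0\}$ with $e^{\mu_jt}(w(t)-\tilde w(t))\to\psi$ in $X$.
\end{enumerate}
\end{theorem}

The theorem of Seis and Winkler is part 1 for $\tilde w=0$, with constants depending on $K$. Part 2 is the case $K=\infty$, and it shows that every solution attains one of these rates exactly.

Our second result extends \cite[Theorem 3.2]{SW}. We omit the case $K=0$, in which the manifold consists of constants.

\begin{theorem}\label{T2}
There are $\eps_0,T,C>0$ such that for every $K\ge1$ there exist an open set $\mathcal D_K\subset E^K$ containing $0$ and a $C^1$ embedding $\sigma_K:\mathcal D_K\to X$, with $\sigma_K(0)=0$ and $D\sigma_K(0)=\mathrm{id}$, whose image $W_K$ has the following properties.
\begin{enumerate}
\item $S^tW_K\subset W_K$ for all $t\ge0$.
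\item For every solution $w$ with $\|w_0\|_{\Lip}\le\eps_0$ there is $g_K\in W_K$ such that
\[
\|w(T+t)-S^tg_K\|_X\le Ce^{-\mu_{K+1}(t-8)}\qquad\text{for all }t\ge0 .
\]
For no other point of $W_K$ is the left-hand side $o(e^{-\mu_Kt})$.
\item The map $\sigma_K$ is real analytic on $\mathcal D_K\setminus E_0$. On all of $\mathcal D_K$ it is locally of H\"older class $C^r$ for every $r<\mu_{K+1}/\mu_K$.
\end{enumerate}
In particular, $S^tg_K\to w(T+t)$ in $X$ as $K\to\infty$, uniformly for $t\ge9$.
\end{theorem}

Near the origin, $W_K$ is a graph over $E^K$. If $\eps_0$ is allowed to depend on $K$, the delay $T$ can be dropped; see Remark \ref{Rdelay}. This recovers the statement of \cite{SW}, with the endpoint rate and better regularity.

For $N=2$ we have $\mu_2=24$ and $\mu_3=48$, so $W_2$ is of class $C^r$ for all $r<2$. This is optimal, however the manifold is chosen.

\begin{proposition}\label{P3}
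Let $N=2$. Let $W$ be any set such that every sufficiently small smooth solution is approximated in $\Lip$, up to $o(e^{-24t})$, by a solution that lies in $W$ for large $t$. Then $W$ contains points $g\neq0$ with arbitrarily small $\|g\|_X$ and
\[
\|\Pi_3g\|\ge c\,\|g\|_X^2\log(1/\|g\|_X),
\]
for a fixed $c>0$. In particular, $W$ is not a $C^{1,1}$ manifold tangent to $E^2$ at the origin.
\end{proposition}

We do not decide whether the exponent $\mu_{K+1}/\mu_K$ is optimal for other pairs $(N,K)$. We also do not claim that $W_K$ is a graph over $E^K$ on a neighborhood independent of $K$.

\section{From the perturbation equation to the droplet}\label{S4}

\begin{proof}[Proof of Corollary \ref{C1}]
Apply part 2 of Theorem \ref{T1} with $\tilde w=0$. If $j=0$, then $w$ tends to a constant $c\neq0$, and the mass of $v$ is $(1+c)^{N+4}$ times that of $v_*$. Hence $j\ge1$. Part 1 with $K=j-1$, together with \eqref{smooth} and Theorem \ref{seis} below for $t\le1$, gives $\|w(t)\|_{\Lip}\le Ce^{-\mu_j(t-9)}$. By \eqref{mises},
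\[
\sqrt{v(t,x)}-V_*(x)=w(t,z)+\tfrac12w(t,z)^2,
\]
and $z\mapsto x$ is uniformly bi-Lipschitz and tends to the identity in $C^1$. Since $\psi$ is a polynomial, both estimates follow. By uniqueness, $w(t)$ inherits the symmetries of $v_0$, and so does its rescaled limit $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We have $R(t,\omega)=1+w(t,\omega)$. By Theorem \ref{T1}, it suffices to show that a nonzero $\psi\in E_j$ cannot vanish on $\partial B$. Since $\lambda_{l,k}$ increases strictly in $k$, $\psi$ is a sum of terms $p_{l,k}(|z|^2)Y_l(z)$ with distinct $l$. The zeros of $p_{l,k}$ lie in $(0,1)$, and spherical harmonics of distinct degrees are linearly independent. The claim follows.
\end{proof}

\section{Theory for the perturbation equation}\label{S5}

In this section and the next, functions may be complex-valued. Let $H_m$ be the domain of $\cL^m$, with norm $\|(1+\cL)^mu\|$. Let $Q_i$ be the spectral projection of $1+\cL$ onto $[2^i,2^{i+1})$, and let $X_m$ be the space with norm
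\[
\|u\|_{X_m}=\sup_{i\ge0}2^{im}\|Q_iu\| .
\]
Then $H_m\subset X_m\subset H_{m-1}$, and the second embedding is compact. The following facts are proved in the appendix.

\begin{lemma}\label{Lspace}
\begin{enumerate}
\item $C^\infty(\overline B)\subset H_{m+N+1}\subset C^m(\overline B)$ for $m\ge0$.
\item For $m\ge N+2$, multiplication is bounded on $X_m$, and $\rho^{(|\beta|-2)_+}\partial^\beta:X_{m+2}\to X_m$ is bounded for $|\beta|\le4$.
\item If $w$ is smooth and $\|w\|_{\Lip}\le\frac14$, then $\|f(w)\|_{H_m}\le C_m\|w\|_{\Lip}\|w\|_{H_{m+2}}$.
\end{enumerate}
\end{lemma}

By \eqref{struct}, $f(w)$ is a polynomial in $z$, $(1+w+z\cdot\nabla w)^{-1}$ and the functions $\rho^{(|\beta|-2)_+}\partial^\beta w$. So for $m\ge N+2$, $f$ is holomorphic from a ball in $X_{m+2}$ to $X_m$, and it vanishes to second order at $0$. By \eqref{scal}, $Df(c)=0$ for all small constants $c$. We set
\[
Y=X_n,\qquad X=X_{n+2},\qquad H=H_{n+3}.
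\]
The embeddings $X_{n+4}\subset H\subset X$ are compact. We write $U_\eps$ for the open ball of radius $\eps$ in $X$, and $\Sigma=\{t\in\mathbb C:|\im t|<\re t\}$.

For $\re t\ge0$, the operator $e^{-tA}$ is a contraction on $X$. The range of $Q_0$ consists of the constants, and $A\sim4^i$ on the range of $Q_i$ for $i\ge1$. Estimating each block separately, we find, for $\re t>\re s$ and integration along the segment,
\begin{equation}\label{MR}
\Big\|\int_s^te^{-(t-r)A}g(r)\,dr\Big\|_X\le C\Big(\frac{|t-s|}{\re(t-s)}+|t-s|\Big)\sup_{[s,t]}\|g\|_Y .
\end{equation}
If $g$ is holomorphic, then so is the integral as an $X$-valued function, by Cauchy's formula applied to each block. Estimate \eqref{MR} also shows that small bounded $X$-valued solutions of \eqref{PE} are determined by their initial data.

\begin{proposition}\label{Pflow}
There are $\eps_1,C_0>0$ such that for every $g\in U_{\eps_1}$, equation \eqref{PE} has a solution $S^tg$ that is holomorphic in $(t,g)\in\Sigma\times U_{\eps_1}$, with values in $X$. There is a holomorphic function $a_0$ on $U_{\eps_1}$ such that
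\[
|a_0(g)|+\|S^tg\|_X+e^{\gamma\re t}\|S^tg-a_0(g)\|_X\le C_0\|g\|_X\qquad(t\in\Sigma).
\]
Moreover, $S^1:U_{\eps_1}\to X_{n+4}$ is bounded and holomorphic.
\end{proposition}

\begin{proof}
Define
\[
\cG g(t)=\int_0^te^{-(t-s)A}(1-\Pi_0)g(s)\,ds-\int_0^\infty\Pi_0g(t+s)\,ds .
\]
On the range of $Q_i$ with $i\ge1$, we have $A\ge\max\{\gamma,c4^i\}$. Hence
\[
\sup_\Sigma e^{\gamma\re t}\|\cG g(t)\|_X\le C\sup_\Sigma e^{2\gamma\re t}\|g(t)\|_Y .
\]
Let $h\in X$ be small with $\Pi_0h=0$. The implicit function theorem gives a solution $u_h$ of
\begin{equation}\label{fix}
u=e^{-tA}h+\cG f(u)
\end{equation}
that is holomorphic in $(t,h)$ and satisfies $\|u_h(t)\|_X\le C\|h\|_Xe^{-\gamma\re t}$. Its initial value is $u_h(0)=h+O(\|h\|_X^2)$. By \eqref{scal}, $c+(1+c)u_h$ solves \eqref{PE} as well. The map $(c,h)\mapsto c+(1+c)u_h(0)$ is biholomorphic near $0$. Inverting it gives $S^tg$ and $a_0(g)=c$.

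By Cauchy's estimate, $\partial_tw(1)$ is small in $X$ and holomorphic in $g$, where $w(t)=S^tg$. Now
\[
(1+A)w(1)-f(w(1))=w(1)-\partial_tw(1).
\]
The map $w\mapsto(1+A)w-f(w)$ is biholomorphic near $0$ both from $X_{n+4}$ to $X$ and from $X$ to $Y$. The first fact gives a small solution of this equation in $X_{n+4}$, and the second identifies it with $w(1)$. After decreasing $\eps_1$, this proves the last claim.
\end{proof}

From now on, $\eps>0$ is a fixed radius with $C_0^2\eps<\eps_1/2$, small enough for Lemma \ref{Lcone} below. By uniqueness and the identity theorem, $S^tS^s=S^{t+s}$ on $U_{C_0\eps}$ for $s,t\in\Sigma$. By Cauchy's estimates, the first two derivatives of $S^t:U_{\eps_1/2}\to X$ and of $S^1:U_{\eps_1/2}\to H$ are bounded, uniformly in $t$.

For Lipschitz data we rely on the following result.

\begin{theorem}[{\cite[Theorems 1 and 2]{Se}}]\label{seis}
If $w_0$ is real and $\|w_0\|_{\Lip}$ is sufficiently small, then \eqref{PE} has a solution with $\sup_t\|w(t)\|_{\Lip}\le C\|w_0\|_{\Lip}$. It is smooth on $(0,\infty)\times\overline B$ and analytic in time. It is unique among the solutions for which the Lipschitz norm and certain weighted $L^p$ averages of $\partial_tw$, $\nabla^2w$, $\rho\nabla^3w$ and $\rho^2\nabla^4w$ are small.
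\end{theorem}

For small real $g\in X$, the solution $S^tg$ is small in $C^4$ and converges exponentially, so it lies in this uniqueness class.

\begin{proof}[Proof of \eqref{smooth}]
Let $\delta=\sup_t\|w(t)\|_{\Lip}$ and $m=n+1$. We test \eqref{PE} with $w$ in $H_{m+1}$ and use part 3 of Lemma \ref{Lspace}. For small $\delta$, this gives
\[
\frac d{dt}\|w\|_{H_{m+1}}^2+c\|w\|_{H_{m+2}}^2\le C\|w\|^2\le C\delta^2 .
\]
Since $\|w\|_{H_{m+1}}^{m+2}\le\|w\|\,\|w\|_{H_{m+2}}^{m+1}$, the function $\mathcal E=\delta^{-2}\|w\|^2_{H_{m+1}}$ satisfies $\mathcal E'+c\,\mathcal E^{1+1/(m+1)}\le C$ for $t>0$. Therefore $\mathcal E(t)\le C$ for $t\ge1$, whatever its behavior at $t=0$. Finally, $H_{m+1}\subset X$.
\end{proof}

By uniqueness in $X$, it follows that $w(1+t)=S^tw(1)$. It therefore suffices to study $S^t$ on $X$.

\section{Mode-by-mode asymptotics in complex time}\label{S6}

\subsection{Asymptotic amplitudes}

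We begin with an expansion of Foias--Saut type. Its constants depend on the order.

\begin{proposition}\label{Pexp}
For $g\in U_{\eps_1}$ there are unique $X$-valued polynomials $P_k(t)$ such that for every $M\in\N$,
\begin{equation}\label{exp}
\Big\|S^tg-a_0(g)-\sum_{k=1}^Me^{-kt}P_k(t)\Big\|_X\le C_Me^{-(M+1/2)t}\qquad(t\ge0).
\end{equation}
Their coefficients are bounded holomorphic functions of $g$. The \emph{amplitudes} $a_0(g)$ and $a_j(g):=\Pi_jP_{\mu_j}(0)$, $j\ge1$, satisfy $Da_j(0)=\Pi_j$.
\end{proposition}

\begin{proof}
By \eqref{scal}, it suffices to treat the solutions $u_h$. After a time shift depending only on $M$, we may assume that $h$ is as small as we wish.

For $Z\in\{X,Y\}$, let $\mathfrak B(Z)$ consist of the functions $\sum_{k=1}^Me^{-kt}P_k(t)+r(t)$ on $[0,\infty)$, where $P_k$ is a $Z$-valued polynomial of degree at most $k-1$ and $\sup_te^{(M+1/2)t}\|r(t)\|_Z<\infty$. The norm is this supremum plus the norms of all coefficients. Let $\mathfrak B'(Y)$ be the subspace on which $\deg P_k\le k-2$. Multiplication is bounded from $\mathfrak B(Y)\times\mathfrak B(Y)$ to $\mathfrak B'(Y)$, because terms with $k>M$ can be put into $r$. So $f:\mathfrak B(X)\to\mathfrak B'(Y)$ is holomorphic near $0$ and vanishes to second order.

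We claim that $\cG:\mathfrak B'(Y)\to\mathfrak B(X)$ is bounded. For a forcing term $e^{-kt}Q(t)$, the equation $P'+(A-k)P=Q$ has an $X$-valued polynomial solution of degree at most $\deg Q+1$. It is given by a primitive on $\ker(A-k)$ and by a finite Neumann series on the complement. For a forcing term $r$, we integrate the modes with $\mu_j\le M$ from $+\infty$ and the others from $0$. The blockwise estimate gives a solution that is $O(e^{-(M+1/2)t})$ in $X$. In both cases, the result differs from that of $\cG$ by some $e^{-tA}h'$ with $\Pi_0h'=0$. Such a function belongs to $\mathfrak B(X)$, with norm at most $C_M\|h'\|_X$. This proves the claim.

Hence, for small $h$, equation \eqref{fix} has a solution in $\mathfrak B(X)$ that is holomorphic in $h$ and equals $e^{-tA}h+O(\|h\|_X^2)$. It is a small solution of \eqref{PE} that tends to zero, so it coincides with $u_h$.
\end{proof}

Let $f_q$ be the symmetric $q$-linear Taylor coefficients of $f$. If $a_0=0$, the construction gives
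\begin{equation}\label{rec}
P_k'+(A-k)P_k=\sum_{q\ge2}\ \sum_{k_1+\dots+k_q=k}f_q(P_{k_1},\dots,P_{k_q}).
\end{equation}
A polynomial solution of \eqref{rec} is determined by the projection of $P_k(0)$ onto $\ker(A-k)$. By induction, $P_k(t)=P_k(t;a)$ is a universal polynomial in $t$ and in the amplitudes $a_j$ with $0<\mu_j\le k$. It is homogeneous of weight $k$ if $a_j$ is given the weight $\mu_j$. By \eqref{scal}, the same holds for $a_0\ne0$, with coefficients that are rational in $a_0$ and singular only at $a_0=-1$. In particular, if two solutions have the same amplitudes $a_0,\dots,a_{j-1}$, then
\begin{equation}\label{lead}
S^tg-S^t\tilde g=e^{-\mu_jt}\big(a_j(g)-a_j(\tilde g)\big)+O\big(e^{-(\mu_j+1/2)t}\big)\qquad\text{in }X .
\end{equation}

Fix $K$ and write $\ba=a_0+\dots+a_K:U_{\eps_1}\to E^K$. For $a\in E^K$ and $t\in\mathbb C$, put
\[
\Theta(t,a)=a_0+\sum_{j=1}^K\Pi_jP_{\mu_j}(t;a),\qquad\Phi^t(a)=e^{-tA}\Theta(t,a)=\Theta(t,e^{-tA}a).
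\]
The last identity expresses the homogeneity. The shifted polynomials $e^{-ks}P_k(s+\cdot)$ again solve \eqref{rec}. It follows that $\Phi^t$ is a flow, with linearization $e^{-tA}$ at the origin, and that
\begin{equation}\label{conj}
e^{-kt}P_k(t;a)=P_k(0;\Phi^ta)\quad(k<\mu_{K+1}),\qquad\ba(S^tg)=\Phi^t\ba(g).
\end{equation}
The second identity holds for $g\in U_{C_0\eps}$ and $t>0$, and extends to $t\in\Sigma$ by the identity theorem. Since $\Phi^{-t}(b)=\Theta(-t,e^{tA}b)$ and $e^{tA}\Phi^ta=\Theta(t,a)$, we have
\begin{equation}\label{back}
|D\Phi^{-t}(b)|\le C_K(1+t)^{C_K}e^{\mu_Kt}\qquad\text{if }t\ge0\text{ and }|b-\Phi^ta|\le c_Ke^{-\mu_Kt},
\end{equation}
uniformly for $a$ in a bounded set with $|a_0|\le\frac12$.

\subsection{A maximum principle}

Let $w,\tilde w$ be solutions with data in $U_\eps$ and the same limit $a_0$. Their difference solves
\begin{equation}\label{lin}
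y'+Ay=\mathcal B(t)y,\qquad\mathcal B(t)=\int_0^1Df\big(\tilde w+\theta(w-\tilde w)\big)\,d\theta .
\end{equation}
For $w=\tilde w$, \eqref{lin} is the linearized equation. The coefficient $\mathcal B$ is holomorphic on $\Sigma$. Since $Df(a_0)=0$, it satisfies $\|\mathcal B(t)\|_{X\to Y}\le C\eps e^{-\gamma\re t}$. This decay allows us to solve \eqref{lin} in almost vertical directions.

\begin{lemma}\label{Lcone}
Let $\eps$ be small, $\tau\ge3$, $\eta=e^{-\tau}$ and $|s-\tau|<2$. For every $h\in X$, equation \eqref{lin} with the initial value $h$ at time $s$ has a unique bounded holomorphic solution on the convex set
\[
\Lambda_s=\{t:|t-\tau|<2,\ 2\re(t-s)>\eta|\im(t-s)|\}\subset\Sigma .
\]
It satisfies $\|y(t)\|_X\le e^\eta\|h\|_X$.
\end{lemma}

\begin{proof}
On $\Lambda_s$ we have $\|\mathcal B\|\le C\eps\eta^2$, because $\gamma\ge2$. By \eqref{MR}, the operator $y\mapsto\int_s^te^{-(t-r)A}\mathcal B(r)y(r)\,dr$ has norm at most $C\eps\eta\le\eta/2$ on bounded holomorphic functions. Since $e^{-(t-s)A}$ is a contraction, the Neumann series gives $\|y\|_X\le(1-\eta/2)^{-1}\|h\|_X\le e^\eta\|h\|_X$.
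\end{proof}

\begin{lemma}\label{Lmax}
Let $\nu\ge1$ and let $G$ be subharmonic on $\Sigma$. Suppose that, for one choice of signs, $G(t)\pm\nu t\to-\infty$ as $t\to+\infty$ and
\begin{equation}\label{hyp}
G(\tau+\zeta)\le G(\tau+\re\zeta\mp e^{-\tau})+e^{-\tau}\qquad\text{for }\tau\ge3,\ |\zeta|=1 .
\end{equation}
Then $G(t)\pm\nu t\le\sup_{[1,3]}G+8\nu$ for all $t\ge1$.
\end{lemma}

\begin{proof}
The upper semicontinuous function $G(t)\pm\nu t+12\nu e^{-t}$ attains its maximum $M$ over $[1,\infty)$ at some $\tau$. We may assume that $M>-\infty$. Suppose that $\tau\ge3$, and put $\eta=e^{-\tau}$. The sub-mean-value inequality on the unit circle around $\tau$ and \eqref{hyp} give
\[
M\mp\nu\tau-12\nu\eta=G(\tau)\le\eta+M\mp\nu\tau+\nu\eta-12\nu\eta\,e^{-\eta}\frac1{2\pi}\int_0^{2\pi}e^{-\cos\theta}\,d\theta .
\]
The last average is at least $\frac54$, and $e^{-\eta}\ge\frac{19}{20}$. Hence $0\le\eta+\nu\eta-\frac94\nu\eta$, which is false. So $\tau<3$, and $M\le\sup_{[1,3]}G+(3+12/e)\nu\le\sup_{[1,3]}G+8\nu$.
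\end{proof}

\begin{proposition}\label{Puni}
If $g,\tilde g\in U_\eps$ and $a_j(g)=a_j(\tilde g)$ for all $j\le K$, then
\begin{equation}\label{uni}
\|S^tg-S^t\tilde g\|_X\le Ce^{-\mu_{K+1}(t-8)}\|g-\tilde g\|_X\qquad(t\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Let $y(t)=S^tg-S^t\tilde g$. The function $G=\log\|y\|_X$ is subharmonic on $\Sigma$. Lemma \ref{Lcone} with $s=\tau+\re\zeta-e^{-\tau}$ gives \eqref{hyp} with the upper sign. By \eqref{lead}, $G(t)+\nu t\to-\infty$ for every $\nu<\mu_{K+1}$. So Lemma \ref{Lmax} gives
\[
\|y(t)\|_X\le e^{-\nu(t-8)}\sup_{[1,3]}\|y\|_X\qquad(t\ge1).
\]
Now let $\nu\uparrow\mu_{K+1}$ and use $\|y(t)\|_X\le C\|g-\tilde g\|_X$. The latter bound also covers $t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For small $\eps_0$, the functions $g=w(1)$ and $\tilde g=\tilde w(1)$ lie in $U_\eps$. By \eqref{lead} and induction, the hypothesis of part 1 means that $a_j(g)=a_j(\tilde g)$ for $j\le K$. So part 1 is \eqref{uni}.

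If all amplitudes agree, then letting $K\to\infty$ shows that $w(t)=\tilde w(t)$ for $t>9$. By analyticity in time, this holds for all $t>0$, and so $w_0=\tilde w_0$. Otherwise there is a first index $j$ with $a_j(g)\ne a_j(\tilde g)$, and \eqref{lead} gives part 2.
\end{proof}

\begin{remark}
Since $D\ba(0)$ is the projection onto $E^K$, the data for which the modes $\mu_0,\dots,\mu_K$ are inactive form near $0$ an analytic submanifold $\{\ba=0\}$ of codimension $\dim E^K$. This includes the radial modes, which no orthogonal symmetry removes. For the same reason, every sufficiently small $\psi\in E_j\setminus\{0\}$ occurs as a limit in part 2 of Theorem \ref{T1}.
\end{remark}

\begin{remark}
Let $C_0\|g\|_X<\eps$ and suppose that no $P_k$ depends on $t$. Then the series in \eqref{exp} converges to $S^tg$ for $t>7$. Indeed, $\Phi^{2\pi i}$ fixes $\ba(g)$ for every $K$, so $S^7g$ and $S^{7+2\pi i}g$ have the same amplitudes. By \eqref{uni} and analyticity, $S^{t+2\pi i}g=S^tg$ for $t>7$. Hence $S^tg$ is a bounded holomorphic function of $e^{-t}$ for $0<|e^{-t}|<e^{-7}$, and its Taylor series is the series in \eqref{exp}. We do not know whether the series converges when powers of $t$ occur.
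\end{remark}

\section{Dynamical system arguments}\label{S7}

Fix $K\ge1$ and write $\mu=\mu_{K+1}$, $\nu=\mu-\frac12>\mu_K$ and $E'=E_1\oplus\dots\oplus E_K$. Data are real from now on. Since $\mu\ge6$, constants can be absorbed into factors $e^{C\mu}$. The \emph{leaves} are the sets
\[
F_b=\{p\in H:\|p\|_X<\eps,\ \ba(p)=b\},\qquad b\in E' .
\]
We will construct the manifold as a section of $\ba$ that commutes with the flows.

\subsection{The curvature of the leaves}

\begin{proposition}\label{Preach}
There is a constant $C_1$, independent of $K$, such that the following holds with $\kappa=e^{C_1\mu}$. Let $o\in F_b\cap S^4(U_\eps)$, and let $p\in F_b$ satisfy $\|p-o\|_H\le1/\kappa$. Then $D\ba(p):H\to E^K$ is onto, and every $\xi\in H$ that is orthogonal to its kernel satisfies
\begin{equation}\label{reach}
|\langle\xi,q-p\rangle_H|\le\kappa\,\|\xi\|_H\|q-p\|_H^2\qquad\text{for all }q\in F_b .
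\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda$ be a linear functional on $E^K$. For $p\in F_b$ and $m\in\N_0$, put
\[
p_m=S^mp,\qquad\ell_m^p=\lambda\circ D(\Phi^{-m}\circ\ba)(p_m)\in X^* .
\]
By \eqref{conj} and \eqref{back}, we have $\ell^p_m=\ell^p_{m+1}\circ DS^1(p_m)$ and $\|\ell_m^p\|_{X^*}=o(e^{\nu m})$.

\smallskip
\emph{Step 1. A uniform bound at $o$.} Write $o=S^4g$ and $w(t)=S^tg$ with $g\in U_\eps$. The function
\[
\ell(t)=\lambda\circ D(\Phi^{4-t}\circ\ba)(w(t))
\]
is holomorphic on $\Sigma$, and $\ell(m+4)=\ell_m^o$. By \eqref{conj},
\begin{equation}\label{adj}
\ell(s)=\ell(t)\circ DS^{t-s}(w(s))\qquad\text{if }t-s\in\Sigma .
\end{equation}
Let $y$ be the solution of the linearized equation on $\Lambda_s$ given by Lemma \ref{Lcone}. On $\Lambda_s\cap(s+\Sigma)$, the same contraction argument shows that $y(t)=DS^{t-s}(w(s))h$. So the holomorphic function $\ell(t)y(t)$ equals $\ell(s)h$ there, and hence on all of $\Lambda_s$. It follows that $\|\ell(s)\|_{X^*}\le e^\eta\|\ell(t)\|_{X^*}$ for $t\in\Lambda_s$.

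Taking $s=\tau+\zeta$ and $t=\tau+\re\zeta+e^{-\tau}$, we see that $G=\log\|\ell\|_{X^*}$ satisfies \eqref{hyp} with the lower sign. By \eqref{back}, $G(t)-\nu t\to-\infty$. Lemma \ref{Lmax} therefore gives $\|\ell(t)\|_{X^*}\le e^{\nu(t+8)}\sup_{[1,3]}\|\ell\|_{X^*}$ for $t\ge1$. By \eqref{adj} and the boundedness of $DS^1:X\to H$, the supremum is at most $C\|\ell(4)\|_{H^*}$. Thus
\begin{equation}\label{dual}
\|\ell_m^o\|_{X^*}\le e^{C\mu}e^{\nu m}\|\ell_0^o\|_{H^*}.
\end{equation}

\smallskip
\emph{Step 2. Transfer to $p$.} By \eqref{uni}, $\|p_j-o_j\|_X\le e^{C\mu}e^{-\mu j}\|p-o\|_H$. The functionals $\ell_j^p$ and $\ell_j^o$ contain the same factor $D\Phi^{-j}(\Phi^jb)$. So \eqref{back} and the Lipschitz continuity of $D\ba$ give $\|\ell_j^p-\ell_j^o\|_{X^*}\to0$.

Let $h\in X$ and $h_j=DS^{j-m}(p_m)h$ for $j\ge m$. Then $\|h_j\|_X\le C\|h\|_X$, and $\ell_m^ph=\ell_j^ph_j$ for all $j\ge m$. Hence $\ell_m^ph=\lim_j\ell_j^oh_j$. Telescoping gives
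\[
(\ell_m^p-\ell_m^o)h=\sum_{j\ge m}\ell_{j+1}^o\big(DS^1(p_j)-DS^1(o_j)\big)h_j .
\]
By \eqref{dual} and $\mu-\nu=\frac12$, we conclude that
\[
\|\ell_m^p-\ell_m^o\|_{X^*}\le e^{C\mu}\|p-o\|_H\|\ell_0^o\|_{H^*}.
\]
If $C_1$ is large, the case $m=0$ yields $\|\ell_0^o\|_{H^*}\le2\|\ell_0^p\|_{H^*}$. Therefore
\begin{equation}\label{dualp}
\|\ell_m^p\|_{X^*}\le e^{C\mu}e^{\nu m}\|\ell_0^p\|_{H^*},
\end{equation}
where $C$ does not depend on $C_1$.

Suppose that $\ell_0^p=\lambda\circ D\ba(p)$ vanishes on $H$. Then all $\ell_m^p$ vanish. Since $p_m\to0$, the map $D\ba(p_m)$ is onto for large $m$, and so $\lambda=0$. Hence $D\ba(p)$ is onto.

\smallskip
\emph{Step 3. The quadratic estimate.} Let $q\in F_b$ and $y_m=q_m-p_m$. By \eqref{uni}, we have $\|y_m\|_X\le e^{C\mu}e^{-\mu m}\|q-p\|_H$, so $\ell_m^py_m\to0$. Telescoping once more,
\[
\ell_0^p(q-p)=-\sum_{m\ge0}\ell_{m+1}^p\big(S^1q_m-S^1p_m-DS^1(p_m)y_m\big).
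\]
The bracket is at most $C\|y_m\|_X^2$ in norm. So \eqref{dualp} gives $|\ell_0^p(q-p)|\le e^{C\mu}\|\ell_0^p\|_{H^*}\|q-p\|_H^2$. Every $\xi$ orthogonal to $\ker D\ba(p)$ represents a functional of the form $\ell_0^p$. This proves \eqref{reach} for large $C_1$.
\end{proof}

\subsection{Selecting a point on each leaf}

Fix $\delta>0$, independent of $K$ and so small that the balls $U_{C\delta}$ appearing below lie in $U_\eps$. Enlarge $C_1$ so that $\varrho:=1/(4\kappa)\le\delta$. For $T_1\ge10$, let
\[
\cK=\text{closure in }H\text{ of }\{S^tg:\ t\ge T_1,\ g\in U_\delta\text{ real},\ a_0(g)=0\},\qquad\cC=\ba(\cK)\subset E' .
\]
By Proposition \ref{Pflow}, $\cK$ is compact in $H$, and each of its points has the form $S^{T_1-1}g'$ with $g'\in U_{C\delta}$. In particular, $\cK\subset S^4(U_\eps)$. The sets $\cK$ and $\cC$ are compact, forward invariant, and contain $0$.

Suppose that $o=S^{T_1-1}g'$ and $\tilde o=S^{T_1-1}\tilde g'$ are points of $\cK$ on the same leaf. Then $\ba(g')=\ba(\tilde g')$, because $\Phi^{T_1-1}$ is injective. By \eqref{uni} and the smoothing property of $S^1$,
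\begin{equation}\label{diam}
\|o-\tilde o\|_H\le Ce^{-\mu(T_1-10)}\le\varrho/3 ,
\end{equation}
provided $T_1$ is large. Since $\varrho=\frac14e^{-C_1\mu}$, \emph{this choice of $T_1$ does not depend on $K$}.

\begin{lemma}\label{Lsec}
There are an open neighborhood $O\subset E'$ of $\cC$ and a real analytic map $\sigma_0:O\to H\cap U_{C\delta}$ with $\ba\circ\sigma_0=\mathrm{id}$.
\end{lemma}

\begin{proof}
By \eqref{diam} and compactness, for every $o\in\cK$ there is a neighborhood of $\ba(o)$ whose preimage in $\cK$ lies within distance $\varrho/2$ of $o$. Choose finitely many such points $o_i$ and a subordinate partition of unity $\chi_i$ on $\cC$. Then $\|\sum_i\chi_i(\ba(o))o_i-o\|_H\le\varrho/2$ on $\cK$. Approximating the $\chi_i$ uniformly, we obtain a polynomial map $\phi:E'\to H$ with
\[
\|\phi(\ba(o))-o\|_H<\varrho\qquad\text{for all }o\in\cK .
\]

For $b$ near $\cC$, we minimize $\|q-\phi(b)\|_H$ among all $q\in F_b$ with $\|q-\phi(b)\|_H\le2\varrho$. This set lies in $U_{C\delta}$. It is weakly compact, because $H\subset X$ is compact and $\ba$ is continuous on $U_{\eps_1}$.

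First let $b=\ba(o)$ with $o\in\cK$. Then a minimizer $p$ exists, with $\|p-\phi(b)\|_H<\varrho$ and $\|p-o\|_H<2\varrho$. So Proposition \ref{Preach} applies at $p$. Near $p$, the leaf $F_b$ is a submanifold, and $\phi(b)-p$ is normal to it. By \eqref{reach}, all $q\in F_b$ satisfy
\[
\|q-\phi(b)\|_H^2-\|p-\phi(b)\|_H^2=\|q-p\|_H^2-2\langle\phi(b)-p,q-p\rangle_H\ge\tfrac12\|q-p\|_H^2 .
\]
Hence $p$ is the only minimizer, and the Hessian of the Lagrangian is coercive on $\ker D\ba(p)$. Since $D\ba(p)$ is onto, the Lagrange system
\[
q-\phi(b')+D\ba(q)^*\lambda=0,\qquad\ba(q)=b'
\]
has an invertible linearization at this solution. It therefore has a locally unique analytic branch of solutions for $b'$ near $b$.

Now let $b_i\to b$. The branch provides competitors, so minimizers $p_i$ exist for large $i$, and $\limsup\|p_i-\phi(b_i)\|_H\le\|p-\phi(b)\|_H$ for any choice of them. Every weak limit point of $(p_i)$ is then a minimizer for $b$, so it equals $p$. The norms converge as well, so $p_i\to p$ in $H$. Consequently the Lagrange multipliers converge, and $p_i$ lies on the branch for large $i$. Thus, on a neighborhood $O$ of $\cC$, the minimizer is unique and depends analytically on $b$. We call it $\sigma_0(b)$.
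\end{proof}

\subsection{The invariant manifold}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1. Construction.} On $E'$, the flow $\Phi^t$ has the generator $-Aa+O(|a|^2)$, and it attracts compact sets to $0$. Every nonzero orbit therefore crosses a fixed small sphere $\Gamma$ exactly once, and transversally. So $(s,\theta)\mapsto\Phi^s\theta$ is an analytic diffeomorphism from $\R\times\Gamma$ onto $E'\setminus\{0\}$.

Let $O'$ be the set of points whose forward orbit stays in $O$. It is open, forward invariant, and contains the compact forward invariant set $\cC$. Hence the open set $\{(s,\theta):\Phi^s\theta\in O'\setminus\cC\}$ meets each line $\R\times\{\theta\}$ in a nonempty interval. A partition of unity on $\Gamma$ and polynomial approximation give an analytic function $s_1:\Gamma\to\R$ whose graph lies in this set. Put
\[
D=\{\Phi^s\theta:\theta\in\Gamma,\ s>s_1(\theta)\}\cup\{0\},\qquad
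\sigma(\Phi^s\theta)=S^{s-s_1(\theta)}\sigma_0\big(\Phi^{s_1(\theta)}\theta\big),\qquad\sigma(0)=0 .
\]
Then $D$ is open, forward invariant, and contains $\cC$. The map $\sigma:D\to U_{C\delta}$ is analytic on $D\setminus\{0\}$. By \eqref{conj}, it satisfies $\ba\circ\sigma=\mathrm{id}$ and $S^t\circ\sigma=\sigma\circ\Phi^t$. We restore the mass by setting
\[
\mathcal D_K=\{c+(1+c)b:\ |c|<\delta,\ b\in D\},\qquad\sigma_K\big(c+(1+c)b\big)=c+(1+c)\sigma(b).
\]
By \eqref{scal}, we have $\ba\circ\sigma_K=\mathrm{id}$, and $W_K=\sigma_K(\mathcal D_K)\subset U_\eps$ is forward invariant. This proves part 1.

\smallskip
\emph{Step 2. Approximation.} Let $c=a_0(w(1))$ and $u=(w-c)/(1+c)$. If $\eps_0$ is small compared with $\delta$, then $|c|<\delta$ and $u(1)\in U_\delta$ by \eqref{smooth}. With $T=T_1+1$, it follows that $u(T)\in\cK$. Hence $\ba(w(T))\in\mathcal D_K$, and we set $g_K=\sigma_K(\ba(w(T)))$. The points $g_K$ and $w(T)$ lie in $U_\eps$ and have the same amplitudes up to order $K$. So \eqref{uni} gives the estimate in part 2.

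Conversely, suppose that $g\in W_K$ and $\|w(T+t)-S^tg\|_X=o(e^{-\mu_Kt})$. Then $\ba(g)=\ba(w(T))$ by \eqref{lead}, and so $g=g_K$.

\smallskip
\emph{Step 3. Regularity.} It remains to study $\sigma$ at $0$. In this step, constants may depend on $K$. Choose $\mu_K<\nu_1<\nu_2<\mu_{K+1}$ such that $r=\nu_2/\nu_1$ is not an integer. Consider the polynomial map
\[
\mathcal P(b)=\sum_{1\le k<\mu_{K+1}}P_k(0;b)=b+O(|b|^2)\qquad(b\in E').
\]
By \eqref{exp} and \eqref{conj}, all complex $g\in U_\eps$ with $a_0(g)=0$ satisfy
\begin{equation}\label{rem}
\|S^tg-\mathcal P(\Phi^t\ba(g))\|_X\le C_Ke^{-\nu_2t}.
\end{equation}

Fix $s_0>\max s_1$. The map $\sigma$ extends holomorphically to a complex neighborhood $\mathcal N\not\ni0$ of the compact set $\Gamma_0=\Phi^{s_0}\Gamma$, with values in $U_\eps$ and with $\ba\circ\sigma=\mathrm{id}$. Every small $b\neq0$ has the form $b=\Phi^t\theta$ with $\theta\in\Gamma_0$ and $t\ge0$. By \eqref{back}, $\Phi^{-t}$ maps the complex ball of radius $d(b)=c_Ke^{-\nu_1t}$ around $b$ into $\mathcal N$. This ball does not contain $0$, so $d(b)\le|b|$.

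On this ball, $S^t\circ\sigma\circ\Phi^{-t}$ is a holomorphic extension of $\sigma$. By \eqref{rem}, the remainder $\mathcal R=\sigma-\mathcal P$ is bounded there by $C_Kd(b)^r$. Cauchy's estimates give
\[
\|D^j\mathcal R\|\le C_{K,j}\,d(b)^{r-j}\qquad\text{on the ball of radius }d(b)/2\text{ around }b .
\]
In particular, $D^j\mathcal R(b)=O(|b|^{r-j})$ for $j<r$. So $\mathcal R$ is of class $C^{\lfloor r\rfloor}$, with derivatives that vanish at $0$. For the H\"older bound, take $b,b'$ with $d(b')\le d(b)$. If $|b-b'|\le d(b)/2$, use the estimate for $j=\lfloor r\rfloor+1$. Otherwise, use the estimate for $j=\lfloor r\rfloor$ at both points. In either case,
\[
\|D^{\lfloor r\rfloor}\mathcal R(b)-D^{\lfloor r\rfloor}\mathcal R(b')\|\le C_K|b-b'|^{r-\lfloor r\rfloor}.
\]
Thus $\sigma\in C^r$ near $0$, with $D\sigma(0)=\mathrm{id}$, and $r$ can be taken arbitrarily close to $\mu_{K+1}/\mu_K$. Part 3 follows. Finally, $\sigma_K$ is an embedding, because it has the analytic left inverse $\ba$.
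\end{proof}

\begin{remark}\label{Rdelay}
If $\|w_0\|_{\Lip}$ is small depending on $K$, then $b=\Phi^{-1}\ba(w(1))$ lies in $\mathcal D_K$. For $g=\sigma_K(b)$, estimate \eqref{uni} then gives $\|w(t)-S^tg\|_X\le Ce^{-\mu_{K+1}(t-9)}$ for $t\ge1$.
\end{remark}

\section{A resonance in two dimensions}\label{S8}

We use explicit elliptical droplets. Solutions of this type are studied in \cite{BK}.

\begin{proof}[Proof of Proposition \ref{P3}]
Let $N=2$ and
\[
v=\frac1{4r_1r_2}\Big(1-\frac{x_1^2}{r_1^2}-\frac{x_2^2}{r_2^2}\Big)_+^2 .
\]
On the support of $v$,
\[
\partial_i\Delta v=\frac1{r_1r_2}\Big(\frac6{r_i^4}+\frac2{r_1^2r_2^2}\Big)x_i .
\]
The velocity field $\nabla\Delta v-8x$ is thus linear, and $v$ solves \eqref{FPE} if $\dot r_i/r_i$ is the coefficient of $x_i$ in that field. With $r_1=e^{\alpha+\beta}$ and $r_2=e^{\alpha-\beta}$, this reads
\begin{align*}
\dot\alpha&=e^{-6\alpha}(6\cosh4\beta+2)-8=-48\alpha+48\beta^2+O(\alpha^2+|\alpha|\beta^2+\beta^4),\\
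\dot\beta&=-6e^{-6\alpha}\sinh4\beta=-24\beta\,\big(1+O(|\alpha|+\beta^2)\big).
\end{align*}
For small initial values with $\beta(0)\ne0$, we obtain
\[
\beta=\beta_0e^{-24t}+O(e^{-48t}),\qquad\alpha=48\beta_0^2\,te^{-48t}+O(e^{-48t}),\qquad\beta_0\ne0 .
\]
By \eqref{mises}, $(1+w)^{-2}=e^\alpha(1-|z|^2)+z_1^2/r_1^2+z_2^2/r_2^2$. Expanding in $\alpha$ and $\beta$ gives
\begin{equation}\label{ell}
w(t)=\beta_0e^{-24t}(z_1^2-z_2^2)+24\beta_0^2\,te^{-48t}(3|z|^2-1)+O(e^{-48t})\qquad\text{in }X .
\end{equation}
Here $z_1^2-z_2^2\in E_2$ and $3|z|^2-1\in E_3$.

Let $\tilde w$ be a solution that lies in $W$ for large $t$ and satisfies $\|w-\tilde w\|_{\Lip}=o(e^{-24t})$. After a time shift, Theorem \ref{T1} applies with $K=2$ and gives $\|w-\tilde w\|_X=O(e^{-48t})$. So $\tilde w$ also satisfies \eqref{ell}. Therefore $\|\tilde w(t)\|_X\sim e^{-24t}$ and $\|\Pi_3\tilde w(t)\|\sim te^{-48t}$, which is the asserted bound. On a $C^{1,1}$ manifold tangent to $E^2$, we would have $\|\Pi_3g\|=O(\|g\|_X^2)$ instead.
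\end{proof}

\appendix
\section{Inequalities}

We prove Lemma \ref{Lspace}. For $s,j\in\N_0$, put $\|u\|_{s,j}=\sum_{k\le s}\|\rho^j\nabla^ku\|$. For $\theta\ge0$ we have $\nabla\cdot(z\rho^{\theta+1})=(N+2\theta+2)\rho^{\theta+1}-(\theta+1)\rho^\theta$. Integrating this against $|u|^2$ gives Hardy's inequality
\begin{equation}\label{hardy}
\int_B\rho^\theta|u|^2\,dz\le C_\theta\int_B\rho^{\theta+2}\big(|u|^2+|\nabla u|^2\big)\,dz .
\end{equation}
Together with the Leibniz rule, it implies
\begin{equation}\label{rules}
\|u\|_{s,j}\lesssim\|u\|_{s+1,j+1},\qquad\|\rho u\|_{s,j}\lesssim\|u\|_{s,j+1}.
\end{equation}
It follows that
\begin{equation}\label{order}
\|\rho^j\partial^\beta u\|_{2m,m}\lesssim\|u\|_{2m+2d,m+d}\qquad\text{if }j\le d\text{ and }|\beta|\le j+d .
\end{equation}

The next lemma is of the type first proved by Baouendi and Goulaouic \cite{BG}. We give a direct argument.

\begin{lemma}\label{Lnorm}
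For every $m\in\N_0$, the norms $\|u\|_{H_m}$ and $\|u\|_{2m,m}$ are equivalent.
\end{lemma}

\begin{proof}
The bound $\|u\|_{H_m}\lesssim\|u\|_{2m,m}$ follows by applying \eqref{order} with $d=1$ to each factor $1+\cL$. For the converse, it suffices to show that polynomials satisfy
\begin{equation}\label{bern}
\int_B\rho^{k+1}|\nabla^ku|^2\,dz\le(k+1)!\,\|\cL^{k/2}u\|^2,
\end{equation}
because $\rho^m\le\rho^{k/2}$ for $k\le2m$.

Let $\mathcal V^\theta_{d,l}$ be the space of polynomials $p(|z|^2)Y_l(z)$ of degree $d$ that are orthogonal in $L^2(\rho^\theta)$ to all polynomials of lower degree. The operator $\cL_\theta=-\rho^{-\theta}\nabla\cdot(\rho^{\theta+1}\nabla)$ is symmetric in $L^2(\rho^\theta)$, commutes with rotations, and does not raise degrees. Its action on leading terms shows that on $\mathcal V^\theta_{d,l}$ it is multiplication by
\[
\lambda^\theta_{d,l}=(\theta+1)d+\tfrac12(d-l)(d+l+N-2).
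\]
An integration by parts shows that $\partial_i$ maps $\mathcal V^\theta_{d,l}$ into $\mathcal V^{\theta+1}_{d-1,l-1}\oplus\mathcal V^{\theta+1}_{d-1,l+1}$.

For $u\in\mathcal V^1_{d,l}$, the entries of $\nabla^ku$ thus lie in the sum of the spaces $\mathcal V^{k+1}_{d-k,l'}$ with $|l'-l|\le k$. On these spaces, $\lambda^{k+1}_{d-k,l'}\le(k+2)\lambda^1_{d,l}$. Hence
\[
\int_B\rho^{k+2}|\nabla^{k+1}u|^2\,dz\le(k+2)\lambda^1_{d,l}\int_B\rho^{k+1}|\nabla^ku|^2\,dz ,
\]
and \eqref{bern} follows by induction for such $u$. Distinct spaces $\mathcal V^1_{d,l}$ are orthogonal for the quadratic form on the left of \eqref{bern}. For distinct $d$, this follows from the mapping property of $\partial_i$. For distinct $l$, it follows from the $O(N)$-invariance of the form. So \eqref{bern} holds for all polynomials.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lspace}]
Smooth functions lie in every $H_m$, since $\cL$ is symmetric on $C^\infty(\overline B)$. By \eqref{rules} and \eqref{hardy} with $\theta=0$, the space $H_{m+N+1}$ embeds into $W^{m+N,2}(B)\subset C^m(\overline B)$. This proves part 1.

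Regard $u(z)$ as a function on the unit ball of $\R^N\times\R^{4j+2}$. The volume of the slice over $z$ is a constant multiple of $\rho(z)^{2j+1}$, so $\|u\|_{s,j}$ is equivalent to the usual $W^{s,2}$ norm on that ball. The standard Moser inequalities therefore apply to these norms. In particular,
\begin{equation}\label{tame}
\|uv\|_{H_m}\lesssim\|u\|_{L^\infty}\|v\|_{H_m}+\|v\|_{L^\infty}\|u\|_{H_m}.
\end{equation}
For a term $\rho^j\mathcal T$ of the form \eqref{struct}, Moser's inequality and \eqref{rules} give
\[
\|\rho^j\mathcal T\|_{2m,m}\lesssim\|\mathcal T\|_{2m,m+j}\lesssim\|\xi\|_{L^\infty}\|\xi\|_{2m+j+1,m+j}\lesssim\|w\|_{\Lip}\|w\|_{2m+4,m+2}.
\]
This proves part 3.

For part 2, let $\|u\|_{X_m}\le1$ and $i\ge0$. Split $u=u'+u''$ with $u'=\sum_{k\le i}Q_ku$. Then
\[
\|u'\|_{H_{m+1}}\lesssim2^i,\qquad\|u''\|_{H_{m-1}}\lesssim2^{-i},\qquad\|u'\|_{H_{m-1}}\lesssim1 .
\]
Conversely, any splitting with the first two bounds gives $\|Q_iu\|\lesssim2^{-im}$. So the differential operators in part 2 are bounded, by \eqref{order} with $d=2$ at the levels $m\pm1$. For products, we write $uv=u'v'+(u''v+u'v'')$ and use \eqref{tame} together with $H_{m-1}\subset L^\infty$.
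\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AN} S.~Agmon and L.~Nirenberg. Properties of solutions of ordinary differential equations in Banach space. \emph{Comm. Pure Appl. Math.} 16 (1963).
\bibitem{An} S.~Angenent. Large time asymptotics for the porous media equation. In \emph{Nonlinear Diffusion Equations and Their Equilibrium States I}, Springer, 1988.
\bibitem{BG} M.~S.~Baouendi and C.~Goulaouic. R\'egularit\'e et th\'eorie spectrale pour une classe d'op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Arch. Rational Mech. Anal.} 34 (1969).
\bibitem{BW} A.~J.~Bernoff and T.~P.~Witelski. Linear stability of source-type similarity solutions of the thin film equation. \emph{Appl. Math. Lett.} 15 (2002).
\bibitem{BK} S.~I.~Betel\'u and J.~R.~King. Explicit solutions of a two-dimensional fourth-order nonlinear diffusion equation. \emph{Math. Comput. Modelling} 37 (2003).
\bibitem{Bu} M.~Bukal. Improved equilibration rates to self-similarity for strong solutions of a thin-film and related evolution equations. arXiv:2511.06553.
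\bibitem{CT} J.~A.~Carrillo and G.~Toscani. Long-time asymptotics for strong solutions of the thin film equation. \emph{Comm. Math. Phys.} 225 (2002).
\bibitem{CH} B.~Choi and P.-K.~Hung. Thom's gradient conjecture for nonlinear evolution equations. arXiv:2405.17510.
\bibitem{DG} G.~Da Prato and P.~Grisvard. \'Equations d'\'evolution abstraites non lin\'eaires de type parabolique. \emph{Ann. Mat. Pura Appl.} 120 (1979).
\bibitem{Fe} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959).
\bibitem{FHS} C.~Foias, L.~Hoang and J.-C.~Saut. Navier and Stokes meet Poincar\'e and Dulac. arXiv:1711.07184.
\bibitem{FS} C.~Foias and J.-C.~Saut. Linearization and normal form of the Navier--Stokes equations with potential forces. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987).
\bibitem{Gn} M.~V.~Gnann. Well-posedness and self-similar asymptotics for a thin-film equation. \emph{SIAM J. Math. Anal.} 47 (2015).
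\bibitem{GI} M.~V.~Gnann and S.~Ibrahim. Well-posedness and stability of the self-similar profile for a thin-film equation with gravity. arXiv:2602.16549.
\bibitem{KL} F.~Kogelbauer and R.~de la Llave. Existence and regularity of stable resonant spectral submanifolds and linearization maps. arXiv:2609.18236.
\bibitem{MMS} D.~Matthes, R.~J.~McCann and G.~Savar\'e. A family of nonlinear fourth order equations of gradient flow type. \emph{Comm. Partial Differential Equations} 34 (2009).
\bibitem{MS} R.~J.~McCann and C.~Seis. The spectrum of a family of fourth-order nonlinear diffusions near the global attractor. \emph{Comm. Partial Differential Equations} 40 (2015).
\bibitem{SePME} C.~Seis. Invariant manifolds for the porous medium equation. arXiv:1505.06657.
\bibitem{Se} C.~Seis. The thin film equation close to self-similarity. \emph{Anal. PDE} 11 (2018); arXiv:1709.01306.
\bibitem{SW} C.~Seis and D.~Winkler. Invariant manifolds for the thin film equation. arXiv:2212.02262.
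\bibitem{SH} N.~F.~Smyth and J.~M.~Hill. High-order nonlinear diffusion. \emph{IMA J. Appl. Math.} 40 (1988).
\bibitem{Ze} S.~Zelik. Inertial manifolds and finite-dimensional reduction for dissipative PDEs. arXiv:1303.4457.
\end{thebibliography}

\end{document}
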